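\documentclass[letterpaper,12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\ess}{\mathbf S}
\newcommand{\Sym}{\operatorname{Sym}}

\theoremstyle{plain}
\newtheorem{theo}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[subsubsection]{Remark}

\begin{document}
\title{The dual numbers detect the torus, but not additively}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}{\small
\textbf{Abstract}
The torus and $S^1\vee S^1\vee S^2$ have equivalent suspensions. Dundas and
Tenti state that the higher Hochschild homology of $\Q[t]/t^2$ tells them
apart, even additively. We give a short proof that the two homologies differ
as rings and as modules. We also show that the additive statement is
\emph{false}, and that it becomes true when a circle is wedged onto both
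spaces.}
\end{quote}

Higher Hochschild homology \cite{Pir} assigns a simplicial commutative algebra
$\bigotimes_XA$ to a space $X$ and a commutative algebra $A$. Dundas and Tenti
\cite{DT} discovered that it is not determined by $A$ and the suspension of
$X$. Their example, whose notation we keep throughout, is
\[
A=\Q[t]/t^2,\qquad T=S^1\times S^1,\qquad W=S^1\vee S^1\vee S^2.
\]
They compare $\bigotimes_TA$ with $\bigotimes_WA$ in three steps: as
$A$-algebras, as rings and as simplicial abelian groups. Their main theorem
asserts that the two are inequivalent in the last sense.\footnote{All
references to \cite{DT} are to the arXiv text of December 2016. We have not
compared it with the journal version.}

That theorem cannot be proved as stated, because $\bigotimes_TA$ and
$\bigotimes_WA$ \emph{are} equivalent as simplicial abelian groups.
Theorem~\ref{theo:main} proves this, reproves the first two steps, and replaces
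the third by an additive counterexample with the same algebra. So the
conclusion that higher Hochschild homology is not a stable invariant stands,
even additively, and so does its consequence for ring spectra
(Section~\ref{sec:spectra}). The error is located in
Subsection~\ref{sec:error}.

Everything is read off from one Koszul complex. It replaces the calculations
for spheres, the bicomplex of the torus, the Greenlees spectral sequence and
the Bockstein sequence used in \cite{DT}. The complex itself is not new. Up to
regrading, it is the one F\'elix and Thomas \cite{FT} use for configuration
spaces; see also Knudsen \cite{Knu} and, for the torus, Schiessl \cite{Sch}.
Turchin and Willwacher \cite{TW} give general models of this kind for higher
Hochschild homology, and Gadish and Hainaut \cite{GH}, following H\^o, explain
the link between the two subjects. We derive the complex directly and use none
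of these results in the proof.

The example of \cite{DT} has been extended to odd characteristic by
Lindenstrauss and Richter \cite{LR}, and to $\Q[t]/t^m$ and higher tori by
Hedenlund, Klanderman, Lindenstrauss, Richter and Zou \cite{HKLRZ}. The latter
also start by presenting the algebra in terms of polynomial algebras. Both
extensions take coefficients in the ground field, where the difference between
$T$ and $W$ found in \cite{DT} is real.

\section{Tensor powers}
\label{sec:tensor}

A \emph{space} is a simplicial set with finitely many nondegenerate simplices.
Homology and tensor products are over $\Q$. For a space $X$, the simplicial
algebra $\bigotimes_XA$ is given in degree $n$ by
\[
{\bigotimes}_{X_n}A=\Q[\,x\mid x\in X_n\,]\big/(x^2\mid x\in X_n),
\]
with faces and degeneracies acting on the variables. As in \cite{DT}, we write
$L_*(X)=\pi_*\bigotimes_XA$. This is a graded commutative algebra under the
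shuffle product, and it is finite dimensional in each degree.

We write $\Sym$ for the free graded commutative algebra, $E$ for an exterior
algebra, and $s$ for the shift raising degrees by one. If $U$ is a simplicial
chain complex, $CU$ denotes the total complex of its normalized chains. In
internal degree $r$, the differential of $CU$ is the internal differential plus
$(-1)^r$ times the simplicial boundary $\partial$. The shuffle product makes
$C$ of a simplicial commutative differential graded (dg) algebra into a
commutative dg algebra.

The Eilenberg--Zilber theorem \cite[8.5]{Wei} says that the shuffle map
$(CU)^{\otimes m}\to C(U^{\otimes m})$ is a quasi-isomorphism. This map is
$\Sigma_m$-equivariant, and over $\Q$ both tensor products and coinvariants are
exact. So if $z\colon H_*(CU)\to CU$ is a linear choice of representing cycles,
its multiplicative extension is a quasi-isomorphism
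\begin{equation}\label{eq:EZ}
z\colon \Sym H_*(CU)\overset{\sim}{\longrightarrow} C(\Sym U).
\end{equation}

\section{The corrected counterexample}
\label{sec:counter}

Both $\Sigma T$ and $\Sigma W$ are equivalent to $S^2\vee S^2\vee S^3$. Hence
$T\vee S^1$ and $W\vee S^1$ also have equivalent suspensions.

\begin{theo}\label{theo:main}
Let $A=\Q[t]/t^2$, $T=S^1\times S^1$ and $W=S^1\vee S^1\vee S^2$.
\begin{enumerate}
\item We have $tL_2(T)\neq0$, whereas $tL_n(W)=0$ for all $n>0$. Hence
$\bigotimes_TA$ and $\bigotimes_WA$ are not equivalent as simplicial
$A$-modules, as simplicial $A$-algebras or as simplicial rings.
\item $\bigotimes_TA$ and $\bigotimes_WA$ are equivalent as simplicial
$\Q$-vector spaces.
\item For all $n\geq3$ we have $\dim L_n(T\vee S^1)<\dim L_n(W\vee S^1)$. Hence
$\bigotimes_{T\vee S^1}A$ and $\bigotimes_{W\vee S^1}A$ are not equivalent as
simplicial abelian groups.
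\end{enumerate}
\end{theo}

We set up the Koszul complex in Subsection~\ref{sec:koszul}, and prove the
three parts in Subsections~\ref{sec:module}, \ref{sec:additive} and
\ref{sec:circle}.

\subsection{The Koszul complex}
\label{sec:koszul}

Let $X$ be a space and $H=H_*(X)$. Let $\Delta\colon H\to\Sym^2H$ be the
coproduct followed by the projection $H\otimes H\to\Sym^2H$.

\begin{lemma}\label{lem:koszul}
As a graded algebra, $L_*(X)$ is the homology of
\[
K(X)=\Sym(H\oplus sH),\qquad dh=0,\quad d(sh)=\Delta h\qquad(h\in H).
\]
\end{lemma}

\begin{proof}
Let $V$ be the simplicial vector space with basis $X$, and let
$q\colon V\to\Sym^2V$ be the simplicial linear map sending each simplex $x$ to
$x^2$. The squares of the variables in a polynomial ring form a regular
sequence. So the Koszul complex $\Sym(V_n\oplus sV_n)$, with differential
$sv\mapsto q(v)$, is a resolution of $\bigotimes_{X_n}A$ \cite[4.5]{Wei}. It
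follows that the commutative dg algebra $B=C\Sym(V\oplus sV)$ has homology
algebra $L_*(X)$.

Choose representing cycles $z\colon H\to CV$ and extend $z$ multiplicatively to
$\Sym H$. The map $q$ is induced by the diagonal $X\to X\times X$, followed by
the projection $V\otimes V\to\Sym^2V$. By the definition of the coproduct,
$qz(h)$ is therefore homologous to $z(\Delta h)$. Choose a linear map
$w\colon H\to C\Sym^2V$ of degree one with
$\partial w(h)=z(\Delta h)-qz(h)$. Then
\[
h\mapsto z(h),\qquad sh\mapsto sz(h)+w(h)
\]
defines a map of dg algebras $K(X)\to B$.

Filter both sides increasingly by the number of factors carrying an $s$. The
filtrations are finite in each degree, and the map preserves them. On the
associated graded complexes, $w$ and the two Koszul differentials disappear.
What remains is the quasi-isomorphism \eqref{eq:EZ} for $U=V\oplus sV$ with
zero internal differential. Hence $K(X)\to B$ is a quasi-isomorphism.
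\end{proof}

Now let $X$ be connected. The class of a point in $H_0$ corresponds to
$t\in A=L_0(X)$, so we call it $t$. Then $d(st)=t^2$. Let $K'\subset K(X)$ be
the dg subalgebra generated by $H$ and $sH_{>0}$. The complex $K(X)$ is the
cone of the injective map $t^2\colon K'\to K'$, so we may replace it by the
quasi-isomorphic quotient algebra
\[
M(X)=K'/t^2K'=A\otimes\Sym(H_{>0}\oplus sH_{>0}).
\]

For both $T$ and $W$, the homology has a basis $t,a,b,c$ in degrees $0,1,1,2$,
with $\Delta a=2ta$ and $\Delta b=2tb$. For $W$ we have $\Delta c=2tc$. For $T$
the coproduct of $c=a\times b$ is
$t\otimes c+c\otimes t+a\otimes b-b\otimes a$, so $\Delta c=2(tc+ab)$. Put
$\alpha=sa/2$, $\beta=sb/2$ and $\gamma=sc/2$, in degrees $2,2,3$. Then $M(T)$
and $M(W)$ have the same underlying algebra
\[
A\otimes R,\qquad R=E(a,b,\gamma)\otimes P,\qquad P=\Q[c,\alpha,\beta].
\]
Their differentials vanish on $t,a,b,c$ and satisfy
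\begin{equation}\label{eq:d}
d\alpha=ta,\qquad d\beta=tb,\qquad
d\gamma=\begin{cases}tc+ab&\text{for }T,\\ tc&\text{for }W.\end{cases}
\end{equation}
We write $d_T$ and $d_W$ where they need to be distinguished.

\subsection{Difference in module structure}
\label{sec:module}

In degree $3$, $M(T)$ is spanned over $A$ by $\gamma$ and the products of one
of $a,b$ with one of $c,\alpha,\beta$. By \eqref{eq:d}, the boundaries in
degree $2$ are thus spanned over $\Q$ by $tc+ab$ and $tab$. So $c$ is a cycle
and $tc$ is not a boundary, which gives $tL_2(T)\ne0$.

For $W$ we have $d_W=t\delta$, where $\delta$ is the differential on $R$ with
$\delta\alpha=a$, $\delta\beta=b$ and $\delta\gamma=c$. The complex
$(R,\delta)$ is the tensor product of $E(a)\otimes\Q[\alpha]$,
$E(b)\otimes\Q[\beta]$ and $E(\gamma)\otimes\Q[c]$, each of which has homology
$\Q$ in degree zero. So it is exact in positive degrees. Let $x+ty$, with
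$x,y\in R$, be a cycle of positive degree in $M(W)$. Then $\delta x=0$, so
$x=\delta u$ for some $u$, and $t(x+ty)=d_Wu$. Thus $tL_n(W)=0$ for $n>0$.

It follows that $L_2(T)$ and $L_2(W)$ are not isomorphic as $A$-modules. Nor
are $L_*(T)$ and $L_*(W)$ isomorphic as graded rings, since a ring isomorphism
preserves the nilradical $(t)$ of $L_0=A$. This proves part~1.\qed

\subsection{No difference in additive structure}
\label{sec:additive}

For $f\in P$, let $F\in\beta P$ be the polynomial with
$\partial F/\partial\beta=f$. Define a degree-preserving $\Q$-linear map
$\phi\colon M(W)\to M(T)$ by
\[
\phi(tcf)=tcf+abf,\qquad \phi(t\gamma f)=t\gamma f+aF\qquad(f\in P),
\]
and $\phi(m)=m$ for all other monomials $m$. The added terms do not involve
$t$, so $\phi$ fixes them. Hence $(\phi-1)^2=0$, and $\phi$ is bijective.

Let $J$ be the ideal $(ta,tb)$. It is fixed pointwise by $\phi$, it is
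annihilated by $t$ and by $ab$, and it contains $dm$ for every monomial $m$ not
involving $\gamma$. We check that $d_T\phi(m)=\phi(d_Wm)$ for every
monomial~$m$.
\begin{itemize}
\item If $m=\gamma f$, then
$\phi(d_Wm)=\phi(tcf-\gamma\,df)=(tc+ab)f-\gamma\,df=d_T\phi(m)$.
\item If $m=t\gamma f$, then $d_Wm=0$ and
$d_T\phi(m)=tabf-a\,dF=tabf-tabf=0$.
\item If $m=tcf$, then $d_Wm=0$ and $d_T\phi(m)=(tc+ab)\,df=0$.
\item Any other $m$ is fixed by $\phi$, and either does not involve $\gamma$ or
is divisible by $a$ or $b$. In both cases $d_Tm=d_Wm\in J$.
\end{itemize}
So $\phi$ is an isomorphism of chain complexes, and $L_n(W)\cong L_n(T)$ as
vector spaces for all $n$. By the Dold--Kan correspondence, a simplicial vector
space is determined up to homotopy equivalence by its homotopy groups. This
proves part~2.\qed

\medskip
The common dimensions are easy to find. Additively,
$L_*(W)=\ker\delta\oplus t\operatorname{coker}\delta$, so exactness of $\delta$
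gives $\dim L_n(W)=\dim R_n$ for $n>0$. The Hilbert series of $R$ is
$(1+x)^2(1+x^3)/(1-x^2)^3$. Therefore
\begin{equation}\label{eq:dim}
\dim L_n(T)=\dim L_n(W)=\frac{n^2+n+2}{2}\qquad(n>0).
\end{equation}

\subsection{Adding a circle}
\label{sec:circle}

An extra circle turns the rank of multiplication by $t$ into an additive
invariant. For connected $X$ we have
\[
M(X\vee S^1)=E(e)\otimes\Q[\eta]\otimes M(X),\qquad
|e|=1,\quad|\eta|=2,\quad d\eta=te.
\]
As a complex, this is the direct sum of $M(X)$ and the subcomplexes
$e\eta^kM(X)\oplus\eta^{k+1}M(X)$ for $k\ge0$. The $k$th of these is a shifted
cone of $(k+1)t\colon M(X)\to M(X)$. Its homology in degree $n$ is the sum of
the cokernel of $t$ on $L_{n-2k-1}(X)$ and the kernel of $t$ on
$L_{n-2k-2}(X)$. The kernel and cokernel of $t$ on $L_i(X)$ have the same
dimension, so
\[
\dim L_n(X\vee S^1)=\sum_{i\le n}\dim L_i(X)-\sum_{i<n}\dim tL_i(X).
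\]
By part~2, the first sum is the same for $T$ and $W$. By part~1, we get
\[
\dim L_n(W\vee S^1)-\dim L_n(T\vee S^1)=\sum_{0<i<n}\dim tL_i(T)>0
\qquad(n\ge3).
\]
An isomorphism of abelian groups between rational vector spaces is $\Q$-linear,
so these groups are not isomorphic. This proves part~3 and completes the proof
of Theorem~\ref{theo:main}.\qed

\subsection{The missing classes}
\label{sec:error}

Formula \eqref{eq:dim} gives $\dim L_4(T)=11$, where \cite[\S2.6]{DT} finds
$7$. The discrepancy comes from the calculation of
$L_*(T;\Q)=\pi_*(\Q\otimes_A\bigotimes_TA)$.

For a pointed connected space $X$, the proof of Lemma~\ref{lem:koszul} also
applies when $V$ is divided by the span of the basepoint and $H$ is reduced
homology. It identifies $L_*(X;\Q)$ with the homology of $M(X)/t$. By
\eqref{eq:d},
\[
L_*(W;\Q)=R,\qquad
L_*(T;\Q)=P\otimes\Q\{1,\,a,\,b,\,a\gamma,\,b\gamma,\,ab\gamma\}.
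\]
In degree $2$ these have dimensions $4$ and $3$, as found in \cite{DT}.
However, the lemma of \cite[\S2.4]{DT} gives only $P\otimes\Q\{1,a,b\}$ for the
torus. Its proof correctly finds the differential $\gamma\mapsto ab$, written
there as a $d^3$ from $\sigma y_2$ to $y_1^hy_1^v$. But $a\gamma$, $b\gamma$
and $ab\gamma$ are cycles, since $a^2=b^2=0$, and they are left out of the next
page. The first omitted classes have degree $4$. This explains why the
dimensions found in \cite{DT} for $T$ and $W$ agree up to degree $3$.

\begin{remark}
Schiessl's calculation gives an independent check. Give $H$ weight $1$ and $sH$
weight $2$, and place the part of $K(T)$ of weight $k$ and degree $n$ in
cohomological degree $2k-n$. The result is the complex with which \cite{Sch}
computes the Betti numbers $b_i(k)$ of the space of $k$ unordered distinct
points on the torus. The theorem of \cite{Sch} then gives
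\[
\dim L_4(T)=b_0(2)+b_2(3)+b_4(4)+b_6(5)=1+3+4+3=11.
\]
\end{remark}

\section{Commutative ring spectra}
\label{sec:spectra}

The passage to spectra is as in \cite[\S3]{DT}. Let $\mathcal A$ be a cofibrant
commutative $\ess$-algebra equivalent to the Eilenberg--Mac~Lane spectrum $HA$.
Since $\mathcal A$ is rational, the homotopy of $\bigwedge_{X_n}\mathcal A$ is
$\bigotimes_{X_n}A$, concentrated in degree zero. The skeleton filtration then
gives $\pi_*\bigwedge_X\mathcal A\cong L_*(X)$.

By part~3 of Theorem~\ref{theo:main}, the spectra
$\bigwedge_{T\vee S^1}\mathcal A$ and $\bigwedge_{W\vee S^1}\mathcal A$ are not
equivalent. So even the underlying spectrum of $\bigwedge_X\mathcal A$ is not
determined by $\Sigma X$.

\begin{remark}
The extra circle cannot be dropped here either. A rational spectrum is
determined by its homotopy groups, so by part~2 the underlying spectra of
$\bigwedge_T\mathcal A$ and $\bigwedge_W\mathcal A$ are equivalent.
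\end{remark}

\end{document}
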